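\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{deff}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\vskip2mm \noindent {\bf Proof.}~}
\newcommand{\stopproof}{\hfill$\blacksquare$\vskip2mm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\sD}{{\sf D}}
\newcommand{\dB}{\delta^{\rm BKS}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf \Large Lie algebroid gauge symmetries, auxiliary fields,\\[1mm]
and the off-shell closure problem}
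\end{center}

\vskip5mm
\noindent Claude. Autonomous unpublished manuscript
\vskip5mm

\centerline{\large\bf Abstract}\vskip4mm
The gauge symmetries of the Poisson Sigma Model (PSM), and of Lie algebroid gauge theories in general, form an open algebra. Bojowald, Kotov, and Strobl closed it off-shell by letting the gauge parameters depend on the target point, which makes the parameters redundant. We determine exactly when this redundancy can be removed. Among all local transformation laws without explicit position dependence, involving any finite number of derivatives and auxiliary fields, a closed one exists iff the Lie algebroid has a \emph{full Cartan module}, a generalization of a Cartan connection.

The condition holds for every subalgebroid of a transitive Lie algebroid and for every two-dimensional Poisson manifold. Whenever it holds for a Poisson manifold, the PSM action on Lorentzian world sheets can be kept invariant as well. It fails, even locally, for the three-dimensional Poisson manifold of $R^2$-gravity. This example also shows that Ado's theorem has no local analogue for Lie algebroids.

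\section{Introduction}

In a Yang-Mills theory the commutator of two infinitesimal gauge transformations is a gauge transformation for every field configuration, be it a solution or not. One says that the symmetries close off-shell, and the BRST operator can then be written down without antifields. This property is usually lost when the structural Lie algebra is replaced by a Lie algebroid $E\to M$ with anchor $\rho$. The fields now consist of a map $X$ from spacetime $\Sigma$ to $M$ and a 1-form $A$ with values in $X^*E$. The commutator of the obvious transformations contains a term proportional to $F=\md X-\rho(A)$. The best known instance is the Poisson Sigma Model (PSM) \cite{Ikeda,SS}, where $E$ is the cotangent bundle of a Poisson manifold.

Bojowald, Kotov, and Strobl found symmetries that are globally defined and close off-shell for every $E$ \cite[Theorem 1]{BKS}; cf.~\cite{KS1} for the extension to $Q$-bundles. Their gauge parameter is a function $\e(x,X)$ on $\Sigma\times M$ instead of a section $\eta(x)$ of $X^*E$. This is a large redundancy. All $\e$ with the same restriction to the graph of $X$ act alike on a solution, but not on other fields, and not all of them leave the PSM action invariant.

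The other known approach keeps the parameter $\eta$ and adds to the variation of $A$ a term built from $F$ and a connection on $E$. Mayer and Strobl \cite{MS} showed that these transformations close iff a certain tensor vanishes. This tensor is the basic curvature, and its vanishing says that the connection is a Cartan connection \cite{Blaom,KS2}; cf.~also \cite{CJ}, and \cite{FJKS} for the corresponding theory of principal groupoid bundles. In two dimensions there is a variant with two connections \cite{CDJS}, whose closure is studied in \cite{Wright}. All these criteria refer to a fixed ansatz, and many Lie algebroids have no Cartan connection. General procedures for closing an open algebra give up locality \cite{BV} or use auxiliary fields of nonzero ghost number, in the role of antifields \cite{DMT}. What one would like to have, as in supergravity, is a local and closed formulation with the original parameters and finitely many ordinary auxiliary fields. In this paper we determine the Lie algebroids for which there is one.

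After fixing notation in section 2, we introduce Cartan modules in section 3. Roughly, these are Cartan connections that differentiate along a representation $V$ of $E$, equipped with a map $\theta\colon V\to TM$. We call the module full if $\theta$ is onto. Full Cartan modules exist for all subalgebroids of transitive Lie algebroids and for all Poisson surfaces.

In section 4 we first extend the theorem of \cite{BKS}, which is the case $V=0$, to arbitrary Cartan modules. For a full module the same Lie algebra acts as before, but the redundancy disappears, and the auxiliary fields are 1-forms with values in $\ker\theta$ (Theorem \ref{thm:construction}). We then prove the converse, without any ansatz for the dependence on the fields and their derivatives (Theorem \ref{thm:converse}). This also characterizes the bundles of auxiliary fields that can be used in a given spacetime dimension. The converse assumes that the transformation law does not depend explicitly on the point of $\Sigma=\R^d$, and an example shows that this assumption cannot be omitted. For the PSM on a Lorentzian world sheet, invariance of the action imposes no further condition on the target (Theorem \ref{thm:PSM}).

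One might now hope that every Lie algebroid has a full Cartan module, at least locally. In section 5 we disprove this. For 2d dilaton gravity with a nonzero analytic potential, the gauge algebra can be closed near every point iff the potential has only simple zeros (Theorem \ref{thm:gravity}). So the redundancy in \cite{BKS} cannot be removed for all Poisson manifolds, and three is the lowest dimension in which this happens.

\section{Preliminaries}

All bundles are smooth and of finite rank. Let $E\to M$ be the target Lie algebroid, with local coordinates $X^i$, a local frame $b_I$, and $[b_J,b_K]=C^I_{JK}b_I$. Let $E_1\to\Sigma$ be the source Lie algebroid, with anchor $\rho_1$ and differential $\md_1$; the main case is $E_1=T\Sigma$. A field is a map $X\colon\Sigma\to M$ together with $A\in\Gamma(E_1^*\otimes X^*E)$. It is a solution if it is a Lie algebroid morphism, i.e.~if
\begin{equation}\label{eom}
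F^i:=\md_1X^i-\rho^i_IA^I=0\,,\qquad
\md_1A^I+\tfrac12C^I_{JK}A^J\wedge A^K=0\,.
\end{equation}
On solutions, the gauge transformation with parameter $\eta\in\Gamma(X^*E)$ is
\begin{equation}\label{delta0}
\delta^0_\eta X^i=\rho^i_I\eta^I\,,\qquad
\delta^0_\eta A^I=\md_1\eta^I+C^I_{JK}A^J\eta^K\,.
\end{equation}

Let $\cG$ be the Lie algebra of sections $\e=\e^I(x,X)b_I$ of $E$ depending smoothly on $x\in\Sigma$, the bracket being taken at fixed $x$. We write $\e|_X$ for the restriction to the graph of $X$, and $\md'\e$ for the $E_1$-differential at a fixed point of $M$. The transformations of \cite[Theorem 1]{BKS} are $\dB_\e X=\rho(\e)$ and
\begin{equation}\label{BKS}
\dB_\e A^I=\md'\e^I+\rho^i_J\,\e^I_{,i}A^J+C^I_{JK}A^J\e^K
=\delta^0_{\e|_X}A^I-\e^I_{,i}F^i\,.
\end{equation}
They satisfy $[\dB_\e,\dB_{\e'}]=\dB_{[\e,\e']}$. They are induced by infinitesimal automorphisms of the product Lie algebroid $E_1\boxplus E$, so their local flows carry local solutions to local solutions. Letting $s\in\Gamma(E_1)$ act by minus the Lie derivative, one obtains an action of $\Gamma(E_1)\ltimes\cG$, the Lie algebra of projectable sections of $E_1\boxplus E$.

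\vskip4mm

A derivation of a vector bundle $U\to M$ with symbol $\xi\in\Gamma(TM)$ is a linear operator $\sD$ on $\Gamma(U)$ with $\sD(fu)=f\sD u+\xi(f)u$. If $\sD e_\beta=\sD^\alpha_\beta e_\alpha$ in a frame, then $\widehat\sD X^i=\xi^i$ and $\widehat\sD u^\alpha=-\sD^\alpha_\beta u^\beta$ define a vector field $\widehat\sD$ on the total space of $U$. Denoting the vertical lift of a section $s$ by $s^\uparrow$, one has
\begin{equation}\label{lifts}
[\widehat\sD,\widehat\sD{}']=\widehat{[\sD,\sD']}\,,\qquad
[\widehat\sD,s^\uparrow]=(\sD s)^\uparrow\,,\qquad
[s^\uparrow,s'^\uparrow]=0\,.
\end{equation}
Derivations are the sections of a transitive Lie algebroid, the Atiyah algebroid of $U$. A \emph{representation} of $E$ on $U$ is a Lie algebroid morphism $a\mapsto\nabla_a$ from $E$ to it, over the identity of $M$. It is \emph{faithful} if it is fiberwise injective.

For a Poisson manifold $(M,\cP)$ and $E=T^*M$ we use $\rho(\md f)=\{f,\cdot\}$ and $[\md f,\md g]=\md\{f,g\}$. Then
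\begin{equation}\label{poisson}
\la\alpha,\rho\alpha'\ra=-\la\alpha',\rho\alpha\ra\,,\qquad
[\md f,\alpha]=L_{\rho(\md f)}\alpha\,.
\end{equation}
For $\dim\Sigma=2$, Eqs.~(\ref{eom}) are the field equations of the PSM action
\begin{equation}\label{action}
S=\int_\Sigma A_i\wedge\md X^i+\tfrac12\cP^{ij}A_i\wedge A_j\,.
\end{equation}

\section{Cartan modules}

\begin{deff}\label{def:cartan}
A \emph{Cartan module} of $E$ consists of a representation $\nabla$ of $E$ on a bundle $V$, a bundle map $\theta\colon V\to TM$, and derivations $\cD_v$ of $E$ with symbol $\theta v$, depending $C^\infty(M)$-linearly on $v\in\Gamma(V)$, such that for all $a,b\in\Gamma(E)$
\begin{align}
\theta(\nabla_av)&=[\rho a,\theta v]+\rho(\cD_va)\,,\label{C1}\\
\cD_v[a,b]&=[\cD_va,b]+[a,\cD_vb]+\cD_{\nabla_bv}a-\cD_{\nabla_av}b\,.\label{C2}
\end{align}
It is \emph{full} if $\theta$ is surjective.
\end{deff}
For $V=TM$ and $\theta={\rm id}$, $\cD$ is an ordinary connection. Eq.~(\ref{C1}) then defines $\nabla$, and (\ref{C2}) is the vanishing of the basic curvature, so we recover Cartan connections. In general, (\ref{C1}) and (\ref{C2}) are the compatibility conditions for a matched pair \cite{Mokri} that make no use of a bracket on $V$. In the language of \cite{AC} they describe a morphism from an ordinary representation to the adjoint representation up to homotopy. Both equations are $C^\infty(M)$-linear in $v$, and direct sums of Cartan modules are Cartan modules.

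The following reformulation is the one that arises in gauge theory.

\begin{proposition}\label{prop:D}
Fix $\theta\colon V\to TM$ and put $q=\rho+\theta\colon E\oplus V\to TM$. The formula
\begin{equation}\label{Da}
\sD_a(b,v)=\big([a,b]-\cD_va\,,\ \nabla_av\big)
\end{equation}
gives a bijection between Cartan module structures on $(V,\theta)$ and $\R$-linear families of derivations $\sD_a$ of $E\oplus V$, with symbol $\rho a$, such that
\[
\begin{array}{ll}
\mbox{\rm(i)}\ \ \sD_a(b,0)=([a,b],0)\,,\quad&
\mbox{\rm(ii)}\ \ \sD_{fa}u=f\sD_au-\big(q(u)f\big)\,(a,0)\,,\\[1mm]
\mbox{\rm(iii)}\ \ q(\sD_au)=[\rho a,q(u)]\,,\quad&
\mbox{\rm(iv)}\ \ [\sD_a,\sD_b]=\sD_{[a,b]}\,.
\end{array}
\]
\end{proposition}
\proof
Derivations satisfying (i) are precisely those of the form (\ref{Da}), with $\nabla_a$ a derivation of $V$ with symbol $\rho a$ and $\cD_va$ tensorial in $v$. On $u=(b,0)$, conditions (ii)--(iv) are identities of the Lie algebroid $E$. On $u=(0,v)$, condition (ii) says that $\nabla_{fa}=f\nabla_a$ and that $\cD_v$ is a derivation with symbol $\theta v$, while (iii) is (\ref{C1}). Finally,
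\[
\sD_a\sD_b(0,v)=\big(-[a,\cD_vb]-\cD_{\nabla_bv}a\,,\ \nabla_a\nabla_bv\big)\,,
\]
so the two components of (iv) are (\ref{C2}) and the flatness of $\nabla$.
\stopproof

\begin{proposition}\label{prop:exist}
$E$ has a full Cartan module in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $E$ has a Cartan connection; e.g., $E$ is an action Lie algebroid.
\item[\rm(b)] $E$ is a Lie subalgebroid of a transitive Lie algebroid $L$ over $M$; e.g., $E$ is transitive, or a regular foliation, or has a faithful representation.
\item[\rm(c)] $E=T^*M$ for an arbitrary Poisson manifold $M$ of dimension two.
\end{enumerate}
\end{proposition}
\proof
Case (a) was discussed above. In case (b), choose a complement, $L=E\oplus V$, and let $q$ be the anchor of $L$. Then $\sD_a=[a,\cdot\,]_L$ satisfies (i)--(iv). This gives a Cartan module with $\theta(V)+\rho(E)=TM$. Choose finitely many sections $s_k$ that span $E$ at every point. On a trivial bundle with frame $e_k$ put
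\[
\nabla_ae_k=0\,,\qquad\theta e_k=\rho s_k\,,\qquad\cD_{e_k}=[s_k,\cdot\,]\,.
\]
This is a Cartan module, since $\rho$ preserves brackets and the Jacobi identity holds. Its direct sum with $V$ is full.

In case (c) we construct a faithful representation. The line bundle $K=\Lambda^2T^*M$ carries the canonical representation \cite{ELW}, given by $\nabla_{\md f}=L_{\rho(\md f)}$. For $g\in C^\infty(M)$ consider $c_g\colon T^*M\to K$, $c_g(\alpha)=\alpha\wedge\md g$. One has
\[
\nabla_{\md f}c_g(\md h)-\nabla_{\md h}c_g(\md f)-c_g(\md\{f,h\})
=\md\big(\{f,h\}\md g+\{h,g\}\md f+\{g,f\}\md h\big)\,.
\]
The 1-form on the right is the contraction of $\cP$ with $\md f\wedge\md h\wedge\md g$, which vanishes in two dimensions. So $c_g$ is a 1-cocycle. Take an immersion $(g_1,\dots,g_N)\colon M\to\R^N$. Then
\[
\nabla_\alpha(\mu_1,\dots,\mu_N,t)=
\big(\nabla_\alpha\mu_1+t\,c_{g_1}(\alpha),\dots,\nabla_\alpha\mu_N+t\,c_{g_N}(\alpha),\ \rho(\alpha)t\big)
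\]
is a representation on $K^{\oplus N}\oplus\R$. It is faithful, because a covector $\alpha$ with $\alpha\wedge\md g_k=0$ for all $k$ is zero.
\stopproof

\section{Closed gauge symmetries}

Given a Cartan module, we introduce a further field $B\in\Gamma(E_1^*\otimes X^*V)$. In a frame $e_\alpha$ of $V$ we write $\nabla_{b_I}e_\beta=\Gamma^\alpha_{I\beta}e_\alpha$ and $\cD_{e_\alpha}b_J=\omega^I_{\alpha J}b_I$.

\begin{theorem}\label{thm:construction}
Let $E_1$ and $E$ be Lie algebroids and $V$ a Cartan module of $E$. For $\e\in\cG$ put
\begin{equation}\label{new}
\delta_\e X=\rho(\e)\,,\qquad
\delta_\e A=\dB_\e A+\cD_B\e\,,\qquad
\delta_\e B^\alpha=-\Gamma^\alpha_{I\beta}\,\e^IB^\beta\,,
\end{equation}
and let $s\in\Gamma(E_1)$ act by minus the Lie derivative.
\begin{enumerate}
\item[\rm(a)] This is a globally defined off-shell action of $\Gamma(E_1)\ltimes\cG$. It preserves the locus $B=0$ and reduces there to the action of \cite{BKS}.
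\item[\rm(b)] It preserves the constraint $F=\theta(B)$. On constrained fields $\delta_\e$ depends only on $\eta=\e|_X$, with
\begin{equation}\label{neweta}
\delta_\eta A^I=\md_1\eta^I+C^I_{JK}A^J\eta^K+\omega^I_{\alpha J}B^\alpha\eta^J\,.
\end{equation}
\item[\rm(c)] Let the module be full, $W=\ker\theta$, and choose a splitting $V=TM\oplus W$. Then the constrained fields are an arbitrary pair $(X,A)$ and an arbitrary auxiliary field $Y\in\Gamma(E_1^*\otimes X^*W)$, with $B=(F,Y)$. On solutions with $Y=0$ the transformations are (\ref{delta0}) and $\delta_\eta Y=0$. On all fields, and for parameters with field independent components,
\begin{equation}\label{closure}
[\delta_\eta,\delta_{\eta'}]=\delta_{\eta''}\,,\qquad
\eta''^I=C^I_{JK}(X)\,\eta^J\eta'^K\,.
\end{equation}
\end{enumerate}
\end{theorem}
\proof
Fix $t\in\Gamma(E_1)$ and put $\dot\e=\md'\e(t)$. The pair $(A(t),B(t))$ is a map from $\Sigma$ to $E\oplus V$. By (\ref{BKS}) and (\ref{Da}), Eq.~(\ref{new}) says that it is moved by the $x$-dependent vector field
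\begin{equation}\label{vf}
\widehat\sD_\e+(\dot\e,0)^\uparrow
\end{equation}
on $E\oplus V$. This description is frame independent. By (\ref{lifts}), (i), and (iv), the commutator of two such vector fields is
\[
\widehat\sD_{[\e,\e']}+\big([\e,\dot\e']+[\dot\e,\e'],0\big)^\uparrow\,,
\]
which is (\ref{vf}) for the parameter $[\e,\e']$. Lie derivatives on the source represent $\Gamma(E_1)$. They commute with $\md'$, so $[\delta_s,\delta_\e]=\delta_{\rho_1(s)\e}$. The statement about $B=0$ is clear from (\ref{new}). This proves (a).

By (iii), the map $q$ relates (\ref{vf}) to the vector field $\widehat L_{\rho\e}+(\rho\dot\e)^\uparrow$ on $TM$. Differentiating $\delta_\e X=\rho(\e)$ shows that $\md_1X(t)$ is moved by the same vector field. Hence $G=\md_1X-q(A,B)=F-\theta(B)$ obeys $\delta_\e G^i=(\rho\e)^i_{,j}G^j$, and also $\delta_sG=-L_sG$. So $G=0$ is preserved. Moreover,
\[
(\cD_B\e)^I=\e^I_{,i}\,\theta^i(B)+\omega^I_{\alpha J}B^\alpha\e^J\,.
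\]
For $G=0$ the first term cancels the term $-\e^I_{,i}F^i$ in (\ref{BKS}). This gives (\ref{neweta}) and proves (b). Part (c) follows by taking $\e=\eta^I(x)b_I$.
\stopproof

\vskip4mm

We now turn to the converse. Let $E_1=T\Sigma$ with $\Sigma=\R^d$, $d\geq1$, and let $W\to M$ be any vector bundle, possibly of rank zero. A field is a triple $\varphi=(X,A,Y)$ with $Y\in\Gamma(X^*W)$. Thus $Y$ collects the Cartesian components of all auxiliary fields, whatever their tensor type. We call $\varphi$ a solution if (\ref{eom}) holds and $Y=0$.

\begin{deff}\label{def:law}
A \emph{gauge law} with auxiliary bundle $W$ assigns to each field $\varphi$ and each $\eta\in\Gamma(X^*E)$ a tangent vector $\delta_\eta\varphi=R_\varphi\eta$ to the space of fields, such that:
\begin{enumerate}
\item In local coordinates and frames $R_\varphi$ is a linear differential operator. Its coefficients are smooth functions of a finite jet of $\varphi$, without explicit dependence on $x$.
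\item On solutions, including local ones, $R_\varphi\eta$ is given by (\ref{delta0}) and $\delta_\eta Y=0$.
\end{enumerate}
The law is \emph{closed} if in each such chart, for parameters with field independent components,
\[
[\delta_\eta,\delta_{\eta'}]\varphi=R_\varphi\,c_\varphi(\eta,\eta')
\]
for some bidifferential operator $c_\varphi$ with coefficients of the same kind.
\end{deff}
The variations of all fields, including $X$, may thus be modified off-shell, nonlinearly and with any number of derivatives. The structure functions may be modified as well. A law that is generally covariant, or built covariantly from a background metric, has no explicit $x$-dependence on flat space.

\begin{theorem}\label{thm:converse}
Put $V=TM^{\oplus d}\oplus W$, and let $\theta_\mu$ be the projection to the $\mu$-th copy of $TM$. A closed gauge law on $\R^d$ with auxiliary bundle $W$ exists iff there are a representation $\nabla$ of $E$ on $V$ and operators $\cD^1,\dots,\cD^d$ such that $(V,\nabla,\theta_\mu,\cD^\mu)$ is a Cartan module for each $\mu$.
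\end{theorem}
\proof
Suppose that such data are given. Let $B$ be a section of $X^*V$, and move $(A_\mu,B)$ by the vector field (\ref{vf}) of the $\mu$-th module, with $t=\pt_\mu$. The variations of $X$ and $B$ do not depend on $\mu$, so this is consistent. The proof of Theorem \ref{thm:construction} shows that these transformations close and preserve the constraints $F_\mu=\theta_\mu B$. It also shows that on the constrained fields, $B=(F_1,\dots,F_d,Y)$, they form a gauge law.

Conversely, let $R$ be a closed gauge law. For $\e\in\cG$ put $\delta_\e\varphi=R_\varphi(\e|_X)$. The $X$-dependence of the parameters adds the term $R_\varphi(\e'_{,i}\,\delta_\e X^i-\e_{,i}\,\delta_{\e'}X^i)$ to a commutator. So in each chart
\begin{equation}\label{kappa}
[\delta_\e,\delta_{\e'}]\varphi-\delta_{[\e,\e']}\varphi=R_\varphi\,\kappa_\varphi(\e,\e')\,,
\end{equation}
where $\kappa$ is a local expression, bilinear in $\e$ and $\e'$, with no explicit $x$-dependence other than theirs. We will obtain the modules by linearizing the law at the constant solutions $\varphi_p=(p,0,0)$, $p\in M$.

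\emph{Step 1: The left-hand side of (\ref{kappa}) vanishes on solutions, and $\kappa_{\varphi_p}=0$.}
At a solution, $\delta_\e\varphi$ is the velocity of the curve of local solutions generated by $\dB_\e$. Along this curve $\delta_{\e'}$ and $\dB_{\e'}$ agree. The same holds with $\e$ and $\e'$ exchanged. Hence $[\delta_\e,\delta_{\e'}]\varphi=\dB_{[\e,\e']}\varphi=\delta_{[\e,\e']}\varphi$.

A tangent vector at $\varphi_p$ is a function
\[
u=(\xi,\alpha_\mu,y)\colon\R^d\to T_pM\oplus E_p^{\oplus d}\oplus W_p\,,
\]
and $R_p:=R_{\varphi_p}$ is given by
\begin{equation}\label{Rp}
R_p\eta=(\rho\eta,\pt_\mu\eta,0)\,.
\end{equation}
Thus $\kappa_{\varphi_p}(\e,\e')$ is constant in $x$, for all $\e$ and $\e'$. Multiply $\e$ by a compactly supported function on $\R^d$ that equals one on an open set. By locality the constant is unchanged on that set and is zero outside the support. So it is zero.

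\emph{Step 2: Linearization.}
Let $a\in\Gamma(E)$ be independent of $x$. Then $\delta_a\varphi_p=(\rho a(p),0,0)$ is tangent to the manifold $M$ of constant solutions. In a chart, let $\ell_a(p)$ be the linearization of $\delta_a\varphi$ at $\varphi_p$. It is a matrix differential operator in $x$ with \emph{constant} coefficients, depending smoothly on $p$. For a smooth family $u(p;x)$ of tangent vectors along $M$ put
\[
\sD_au=(\rho a)^i\,\frac{\pt u}{\pt p^i}-\ell_a(p)\,u\,.
\]
This is the usual formula for the Lie derivative of $u$ along $\delta_a$. It is therefore independent of the chart, and by the chain rule the operator associated with $[\delta_a,\delta_b]$ is $[\sD_a,\sD_b]$. We identify $TM$ with the vectors $(\xi,0,0)$ for which $\xi$ is constant in $x$. Then the following hold.
\begin{enumerate}
\item[(1)] $\sD_a$ commutes with $\pt_\mu$. It preserves $TM$ and acts there by $[\rho a,\cdot\,]$.
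\item[(2)] $\sD_{fa}u=f\sD_au-R_p\big((\xi f)\,a\big)$ for $f\in C^\infty(M)$, where $\xi$ is the first component of $u$.
\item[(3)] $\sD_aR_p(\lambda b)=R_p(\lambda[a,b])$ for $\lambda\in C^\infty(\R^d)$ and $b\in\Gamma(E)$.
\item[(4)] $[\sD_a,\sD_b]u-\sD_{[a,b]}u=-R_p(ku)$, where $k$ is a differential operator with constant coefficients that annihilates $TM$.
\end{enumerate}
Here (1) follows from the constancy of the coefficients and the formula for $\delta_a\varphi_p$. For (2), insert $f(X)=f(p)+\tau\,\xi f+O(\tau^2)$ into $R_\varphi(f(X)a(X))$ at $\varphi=\varphi_p+\tau u$. The left-hand side of (3) is $[\delta_a,\delta_{\lambda b}]\varphi_p$, so (3) follows from Step 1. Finally, (4) is the linearization of (\ref{kappa}), with $k$ the linearization of $\kappa(a,b)$. Here we use that $\kappa_{\varphi_p}=0$ for all $p$.

\emph{Step 3: Reduction to finite rank.}
Let $\cT$ be the bundle of those $u$ for which every $\pt_\mu u$ lies in $TM$. These are the $u$ with $\xi$ affine in $x$ and with $\alpha_\mu$ and $y$ constant, so $\cT$ has finite rank. By (1), $\sD_a$ induces derivations of $\cT$ and of $\cT/TM$. For $u\in\cT$ we have $\pt_\mu(ku)=k(\pt_\mu u)=0$, and hence $R_p(ku)\in TM$ by (\ref{Rp}). So (4) gives $[\sD_a,\sD_b]=\sD_{[a,b]}$ on $\cT/TM$.

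Identify $E^{\oplus d}\oplus V$ with $\cT/TM$ by sending $(\alpha_\mu,v)$, with $v=(v_1,\dots,v_d,y)$, to the class of
\[
\Big(\sum\nolimits_\nu x^\nu(\rho\alpha_\nu+v_\nu)\,,\ \alpha_\mu\,,\ y\Big)\,.
\]
Then $(\alpha_\mu,0)$ is the class of $R_p(\sum_\nu x^\nu\alpha_\nu)$, and $\pt_\mu\colon\cT/TM\to TM$ becomes $q_\mu(\alpha,v)=\rho\alpha_\mu+\theta_\mu v$. Properties (3), (2), and (1) now read
\begin{align*}
\sD_a(\alpha_\mu,0)&=([a,\alpha_\mu],0)\,,\\
\sD_{fa}u&=f\sD_au-\big((q_\mu(u)f)\,a\,,\,0\big)\,,\\
q_\mu(\sD_au)&=[\rho a,q_\mu(u)]\,.
\end{align*}
Fix $\mu$ and divide by the other $d-1$ copies of $E$, each of which is invariant. On the quotient $E\oplus V$ we obtain (i)--(iv) of Proposition \ref{prop:D}, and hence a Cartan module with $\theta=\theta_\mu$. Its representation $\nabla$ is the one induced on $(\cT/TM)/E^{\oplus d}=V$, which does not depend on $\mu$.
\stopproof

Each of the modules in Theorem \ref{thm:converse} is full. Together with Theorem \ref{thm:construction} this gives the following.

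\vskip2mm\noindent{\bf Corollary:}
\emph{A closed gauge law exists for some $d$ and some $W$ iff $E$ has a full Cartan module. In that case Theorem \ref{thm:construction}(c) provides closed gauge symmetries for every $\Sigma$ and every source Lie algebroid. They are generally covariant and have the original structure functions.}
\vskip2mm

So the possibility of closure does not depend on $d$. The number of auxiliary fields needed does.

\begin{example}\rm
Let $E=TM$, and let $\nabla$ be any flat connection on $V$. Eq.~(\ref{C1}) defines $\cD^\mu$. Condition (iv) follows from flatness and (iii), since $\rho$ is injective. Hence $W$ can be used in dimension $d$ iff $TM^{\oplus d}\oplus W$ has a flat connection. For $M=S^2$ there is no Cartan connection, but $TM\oplus TM$ is trivial, so no auxiliary fields are needed for $d=2$. Thus the criterion of \cite{MS} is not necessary outside its ansatz. For $M=\C P^2$ the first Pontryagin class forces $W\neq0$ for every $d$.
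\end{example}

\begin{example}\label{ex:quadratic}\rm
Suppose that at some point $p$ the functions $\rho^i_I$, $\rho^i_{I,j}$, and $C^I_{JK}$ all vanish, while some $C^I_{JK,i}$ does not. Then $W\neq0$ is necessary for every $d$. Indeed, (\ref{C1}) gives $\theta_\mu\nabla_av=0$ at $p$ for all $\mu$, so for $W=0$ we have $\nabla_av=0$ at $p$. Then (\ref{C2}), applied to $b_J$ and $b_K$, reduces at $p$ to $(\theta_\mu v)(C^I_{JK})=0$ for all $v$, a contradiction. For instance, the bracket $\{X^1,X^2\}=(X^1)^2+(X^2)^2$ on $\R^2$ admits no Cartan connection near the origin. By Proposition \ref{prop:exist}(c), its gauge algebra can nevertheless be closed globally with auxiliary fields.
\end{example}

\begin{example}\label{ex:position}\rm
Theorem \ref{thm:converse} becomes false if explicit $x$-dependence is permitted. Let $M=\C$ and $E=M\times(\R\oplus\R\oplus\C)$, with $\rho=0$ and
\[
[\eta,\eta']=\big(0,\,0,\,X(\eta^1\eta'^2-\eta^2\eta'^1)\big)\,.
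\]
By Example \ref{ex:quadratic} there is no closed gauge law with $W=0$. Now take $d=1$, denote $\md/\md x$ by a dot, and put
\[
N=\dot X/(1+iA^1)\,,\qquad K=X-xN\,,\qquad G=XA^1+ix\dot X\,.
\]
The transformations
\[
\delta X=i\eta^1N\,,\qquad\delta A^{1,2}=\dot\eta^{1,2}\,,\qquad
\delta A^3=\dot\eta^3+\eta^2G-\eta^1A^2K
\]
reduce to (\ref{delta0}) for $\dot X=0$. They give $\delta N=i\eta^1\dot N/(1+iA^1)$ and $\delta G=\frac{\md}{\md x}(\eta^1K)$. From this one finds that they close off-shell, with $\eta''=(0,0,K(\eta^1\eta'^2-\eta^2\eta'^1))$.
\end{example}

\vskip4mm

So far we have only required that solutions be mapped to solutions. For the PSM we also want an invariant action. We use a splitting $T\Sigma=L_+\oplus L_-$ into line bundles, such as the null directions of a Lorentzian metric. Among connected oriented surfaces, only the closed ones of nonzero Euler characteristic have no such splitting. Treating the two null directions differently is an idea taken from the two-connection symmetries of \cite{CDJS}.

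\begin{theorem}\label{thm:PSM}
Let $M$ be a Poisson manifold such that $T^*M$ has a full Cartan module, with $W=\ker\theta$. Let $\Sigma$ be an oriented surface with $T\Sigma=L_+\oplus L_-$. Introduce $Y_+\in\Gamma(L_+^*\otimes X^*W)$ and $Y_-\in\Gamma(L_-^*\otimes X^*W^*)$, and put
\[
S'=S-\int_\Sigma\la Y_+\stackrel{\wedge}{,}Y_-\ra\,.
\]
Then there are globally defined local transformations, parametrized by arbitrary $\eta\in\Gamma(X^*T^*M)$, which change the Lagrangian of $S'$ by an exact form and satisfy (\ref{closure}) off-shell. On solutions they are given by (\ref{delta0}) and $\delta Y_\pm=0$.
\end{theorem}
\proof
Use coordinates $x^\pm$ with $\pt_\pm\in L_\pm$. All formulas below are covariant under changes of such coordinates. Split $V=TM\oplus W$ and put
\[
B=(F_+,Y_+)\in V\,,\qquad\beta=(A_-,Y_-)\in V^*\,,\qquad\zeta=\pt_-X\,.
\]
By (\ref{action}), the coefficient of $\md x^+\wedge\md x^-$ in the Lagrangian is
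\[
{\cal L}=\la A_+,\zeta\ra-\la\beta,B\ra\,.
\]
Every $\eta$ is the restriction to the graph of some $\e=f_{,i}\,\md X^i$ with $f\in C^\infty(\Sigma\times M)$. In a chart one may take $f=\eta_i(x)X^i$. These exact parameters form a Lie subalgebra of $\cG$, and we use only them. Write $\e_\pm$ and $f_\pm$ for the derivatives with respect to $x^\pm$ at a fixed point of $M$.

Let $(X,A_+,B)$ transform by (\ref{vf}) with $t=\pt_+$. Then $\zeta$ is moved by $\widehat L_{\rho\e}+(\rho\e_-)^\uparrow$. Let $v\in V$ be a test variable that is moved by $\widehat\nabla_\e$, as $B$ is. We define $\delta_\e\beta$ by
\begin{equation}\label{m}
\delta_\e\la\beta,v\ra=m_\e(v):=\la\e_-,\theta v\ra+\la\cD_v\e,\zeta\ra\,.
\end{equation}
If $\e|_X=0$, then on the graph $\e_-=-f_{,ij}\zeta^j\,\md X^i$ and $\cD_v\e=f_{,ij}(\theta v)^j\,\md X^i$. So $m_\e=0$, because the Hessian is symmetric. Together with Theorem \ref{thm:construction}(b), this shows that the transformation depends on $\eta$ only.

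Closure on $(X,A_+,B)$ is Theorem \ref{thm:construction}. Closure on $\beta$ means $\delta_\e m_{\e'}-\delta_{\e'}m_\e=m_{[\e,\e']}$. By (\ref{C1}), $\theta v$ is moved by $\widehat L_{\rho\e}$ together with the shift $-\rho\cD_v\e$. Using (\ref{poisson}) we obtain
\begin{align*}
\delta_\e m_{\e'}={}&\la[\e,\e'_-],\theta v\ra
+\la[\e,\cD_v\e']-\cD_{\nabla_\e v}\e',\zeta\ra\\
&+\la\cD_v\e,\rho\e'_-\ra+\la\cD_v\e',\rho\e_-\ra\,.
\end{align*}
The second line is symmetric in $\e$ and $\e'$. By (\ref{C2}), antisymmetrizing the first line gives $\la[\e,\e']_-,\theta v\ra+\la\cD_v[\e,\e'],\zeta\ra=m_{[\e,\e']}$, as required.

On a solution we have $B=0$, $\zeta=\rho A_-$, and $\la\beta,v\ra=\la A_-,\theta v\ra$. The variation of the last expression under $\dB_\e A_-$ is $\la\e_-,\theta v\ra-\la A_-,\rho\cD_v\e\ra$. By (\ref{poisson}) this equals $m_\e(v)$. So (\ref{m}) reduces to (\ref{delta0}) and $\delta Y_-=0$. For the other fields the corresponding statement is Theorem \ref{thm:construction}(c).

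Finally, (\ref{poisson}) and (\ref{vf}) give
\[
\delta_\e\la A_+,\zeta\ra=\la\e_++\cD_B\e,\zeta\ra+\la A_+,\rho\e_-\ra\,.
\]
Subtracting $m_\e(B)$ and using $\rho A_++\theta B=\pt_+X$, we find
\[
\delta_\e{\cal L}=\la\e_+,\pt_-X\ra-\la\e_-,\pt_+X\ra
=\pt_-(f_+|_X)-\pt_+(f_-|_X)\,.
\]
This is the coefficient of the exact form $-\md(\md'f|_X)$.
\stopproof

By the Corollary, the hypothesis on $M$ in Theorem \ref{thm:PSM} is also necessary for a closed gauge law on $\R^2$. By Proposition \ref{prop:exist}(c) it holds for every Poisson surface. If $T^*M$ has a Cartan connection, then $W=0$ and $S'=S$, and no condition on the torsion is needed. The connection-induced symmetries of \cite{BKS}, in contrast, preserve $S$ only in the torsion-free case.

\section{Dilaton gravity and the failure of closure}

Two-dimensional dilaton gravity with potential $w'$ is the PSM with target $\R^3$ and brackets
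\begin{equation}\label{gravity}
\{z,X^\pm\}=\pm X^\pm\,,\qquad\{X^+,X^-\}=w'(z)\,,
\end{equation}
cf.~\cite{Ikeda,KlS}. It has the Casimir function $\cC=X^+X^-+w(z)$. The choice $w'=z^2$ is $R^2$-gravity without cosmological constant. We first show that a multiple zero of $w'$ leaves very few representations.

\begin{proposition}\label{prop:nilpotent}
Let $w$ be smooth, with $w=cz^k+O(z^{k+1})$, $c\neq0$, and $k\geq3$. In every representation of $T^*\R^3$ defined near the origin, $\md z$ acts nilpotently on the fiber over the origin, and $\md X^\pm$ act there by zero.
\end{proposition}
\proof
Trivialize the bundle, pass to Taylor series at the origin, and complexify. We obtain operators
\[
H=\nabla_{\md z}=\{z,\cdot\}+h\,,\qquad
P_\pm=\nabla_{\md X^\pm}=\{X^\pm,\cdot\}+p_\pm
\]
on ${\cal O}^N$, where ${\cal O}=\C[[X^+,X^-,z]]$ and $h,p_\pm$ are matrices over $\cal O$. They satisfy $[H,P_\pm]=\pm P_\pm$. All Hamiltonian vector fields vanish at the origin, so $H$ and $P_\pm$ preserve the powers ${\frak m}^j{\cal O}^N$ of the maximal ideal. Put $h_0=h(0)$.

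There are two natural $\cal O$-linear operators commuting with $H$ and $P_\pm$. The first is
\[
Z=\nabla_{\md\cC}=X^-p_++X^+p_-+w'h\,,
\]
which has these properties because $\cC$ is a Casimir. The second is $T=\exp(2\pi iH)$, defined on the finite dimensional quotients ${\cal O}^N/{\frak m}^j{\cal O}^N$ and hence on ${\cal O}^N$. The operators $P_\pm$ and the multiplications by $X^\pm$ and $z$ are eigenvectors of $[H,\cdot\,]$ with integer eigenvalues. So $T$ commutes with all of them. At the origin $T$ equals $\exp(2\pi ih_0)$.

Let $Q$ be a matrix over $\cal O$ that commutes with $H$ and $P_\pm$. Taking the trace of these commutators shows that $\tau=\tr Q$ Poisson commutes with $z$ and $X^\pm$. From $\{z,\tau\}=0$ we see that $\tau$ is a series in $X^+X^-$ and $z$, and thus a series $g(\cC,z)$. Then $0=\{X^+,\tau\}=-X^+\pt_zg$, so $\tau$ is a series in $\cC$ alone. In particular, its restriction to $X^\pm=0$ is a series in $w(z)$. This restriction is zero or has order divisible by $k$.

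Apply this to $Q=Z^mT^l$ with $m\in\{1,2\}$ and $l\geq0$. On $X^\pm=0$,
\[
\tr(Z^mT^l)=w'(z)^m\Big(\tr\big(h_0^m\,e^{2\pi ilh_0}\big)+O(z)\Big)\,.
\]
The order $m(k-1)$ of $(w')^m$ is not divisible by $k$, since $k\geq3$. Therefore
\[
\sum\nolimits_\lambda\lambda^m\,e^{2\pi il\lambda}=0\qquad(m=1,2,\ \ l\geq0)\,,
\]
where $\lambda$ runs over the eigenvalues of $h_0$ with multiplicity. By the Vandermonde determinant, $\sum\lambda=\sum\lambda^2=0$ holds separately within each class of eigenvalues modulo $\Z$. The members of a class have the same imaginary part, so the first equation makes them real. The second then makes them zero. Thus $h_0$ is nilpotent. So is $[h_0,\cdot\,]$, and $[h_0,p_\pm(0)]=\pm p_\pm(0)$ gives $p_\pm(0)=0$.
\stopproof

\begin{theorem}\label{thm:gravity}
Let $w$ be real analytic and not constant, and let $p\in\R^3$ be a point of the Poisson manifold (\ref{gravity}).
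\begin{enumerate}
\item[\rm(a)] If $p=(0,0,z_0)$ with $w'(z_0)=w''(z_0)=0$, then no neighborhood of $p$ admits a closed gauge law, for any $d$ and any auxiliary bundle $W$. Moreover, on no neighborhood of $p$ does $T^*\R^3$ have a faithful representation or embed into a transitive Lie algebroid over that neighborhood.
\item[\rm(b)] Every other point has a neighborhood on which the gauge algebra closes without auxiliary fields.
\end{enumerate}
\end{theorem}
\proof
In case (a) we may assume $z_0=0$ and $w(0)=0$, so that Proposition \ref{prop:nilpotent} applies. Suppose that there is a full Cartan module near $p$. The anchor vanishes at $p$, and $\rho(\md z)=X^+\pt_{X^+}-X^-\pt_{X^-}$. So (\ref{C1}) says that the surjection $\theta\colon V_p\to T_pM$ intertwines the action of $\md z$ on $V_p$ with the endomorphism $[\rho(\md z),\cdot\,]$ of $T_pM$. The former is nilpotent, while the latter has the eigenvalues $\pm1$. This is impossible. The claims now follow from the Corollary and Proposition \ref{prop:exist}(b).

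In case (b), either $\cP(p)\neq0$, or $p=(0,0,z_0)$ with $z_0$ a simple zero of $w'$. In the first case $\cP$ has rank two near $p$ and is constant in Darboux coordinates. In the second case the isotropy Lie algebra is ${\frak{sl}}(2,\R)$. By Conn's theorem \cite{Conn}, an analytic Poisson structure is analytically linearizable at a zero with semisimple isotropy. In both cases $T^*\R^3$ is an action Lie algebroid near $p$, and Theorem \ref{thm:construction} applies with $W=0$.
\stopproof

Summing up, the parameters in the theorem of \cite{BKS} can be reduced to sections of $X^*E$, within the laws of Definition \ref{def:law}, exactly when $E$ has a full Cartan module. This is so for all Poisson surfaces, and it is not so for $R^2$-gravity. Two questions are not answered here. We do not know whether a position dependent law, of the kind in Example \ref{ex:position}, could close the algebra of $R^2$-gravity. We also do not know whether Theorem \ref{thm:PSM} extends to closed surfaces of nonzero Euler characteristic, on which Theorem \ref{thm:construction} provides closed symmetries of the field equations only.

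\end{document}
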